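\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\claim}[1]{\smallskip\noindent{\bf Claim #1.}\ }

\title{Dense orbits and descent to the fixed field\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

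\begin{document}
\maketitle

\begin{abstract}
We apply descent for difference fields to the Zariski dense orbit conjecture in characteristic $p$, as formulated by Ghioca and Saleh. We prove in every dimension that a separable polarized endomorphism has a Zariski dense orbit over any algebraically closed field of transcendence degree at least $2$. Transcendence degree $1$ suffices if the endomorphism is defined over a finite field, and this is optimal.

The same holds for every dominant rational map whose inseparability grows more slowly than the ratio of its last two dynamical degrees. The identity and the Frobenius map show that this inequality must be strict. The main step is a height bound for tangent cones of hypersurfaces transported along a backward orbit, with a constant independent of the hypersurface.
\end{abstract}

\section{Introduction}

An algebraic dynamics over an algebraically closed field $K$ consists of an irreducible variety $V$ over $K$, of dimension $N\geq 1$, and a dominant rational map $\phi:V\dashrightarrow V$. Composition with $\phi$ is an endomorphism $\si$ of $K(V)$, and the birational properties of $(V,\phi)$ are those of the difference field $(K(V),\si)$. The problem considered here concerns $K$-points rather than the generic point. It asks for $x\in V(K)$ whose orbit $x,\phi(x),\phi^2(x),\ldots$ is defined and Zariski dense. We call this a {\em dense orbit}.

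A nonconstant function with $\si(a)=a$ rules out dense orbits. In characteristic $0$, the conjecture of Amerik--Campana and Medvedev--Scanlon \cite{AC,MS}, which extends one of Zhang \cite{Zh}, says that nothing else does. In characteristic $p$, the equation $\si(a)=a^q$ gives a second obstruction: the Frobenius orbit of a point stays in a subvariety of dimension at most $\trdeg K$. These two equations define the fixed field and the twisted fixed fields, which are the exceptional objects in the structure theory of Chatzidakis and Hrushovski \cite{CH}.

From now on $K$ has characteristic $p$. We write $k$ for the algebraic closure of $\Ff_p$, and take transcendence degrees over $k$. Over $k$ itself every orbit is finite.

\begin{conj}[Ghioca--Saleh \cite{GS1,GS2}]\label{conj}
Assume $\trdeg K\geq 1$. Then $(V,\phi)$ has a dense orbit, or preserves a nonconstant rational function, or some iterate of $\phi$ maps by a dominant rational map onto a Frobenius endomorphism of a variety of dimension $>\trdeg K$.
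\end{conj}

Ghioca and Saleh proved this for regular self-maps of tori, and more generally of split semiabelian varieties defined over $k$, and for group endomorphisms of $\mathbb{G}_a^N$ defined over $k$ \cite{GS1,GS2,GS3}. Xie \cite[1.7, 1.10, 1.11]{X1} proved it in three other cases:
\begin{itemize}
\item when $K$ has transcendence degree at least $N$ over a field of definition of $(V,\phi)$;
\item for automorphisms of projective surfaces;
\item for endomorphisms of smooth projective varieties whose first dynamical degree exceeds all the others.
\end{itemize}
For a polarized endomorphism with no group structure, in dimension $N\geq2$, only the first applies. It requires $N$ spare transcendentals. Xie suggests that one transcendental should be enough for a general dynamics. We prove a statement of this kind, with a requirement on $K$ that does not depend on $N$.

\begin{para}{\bf Inseparability.}
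We may take $V$ projective, with a very ample line bundle $H$. Let $\Gamma\subseteq V\times V$ be the closure of the graph of $\phi$, with projections $p_1,p_2$. Put
\[
\deg_i(\phi)=(p_2^*H)^i\cdot(p_1^*H)^{N-i},\qquad
\lambda_i(\phi)=\lim_m \deg_i(\phi^m)^{1/m}.
\]
The limits exist and are birational invariants \cite{Da,Tr}.

Let $e(\phi)$ be the least power $e$ of $p$ such that $a^e$ is separable over $\si(K(V))$ for every $a\in K(V)$. We have $e(\phi^{m+n})\leq e(\phi^m)e(\phi^n)$, so we can define
\[
\eps(\phi)=\lim_m e(\phi^m)^{1/m}.
\]
If $\phi$ is separable then $\eps(\phi)=1$.
\end{para}

\begin{thm}\label{main}
Let $(V,\phi)$ be an algebraic dynamics of dimension $N$ over $K$, with
\[
\eps(\phi)<\lambda_N(\phi)/\lambda_{N-1}(\phi).
\]
Assume that $\trdeg K\geq 2$, or that $\trdeg K=1$ and $(V,\phi)$ is defined over $k$. Then $(V,\phi)$ has a dense orbit in $V(K)$.
\end{thm}

A morphism $\phi$ of a projective variety is {\em polarized} of degree $d\geq 2$ if $\phi^*L\cong L^{\otimes d}$ for some ample $L$. In this case $\lambda_i=d^i$.

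\begin{cor}\label{pol}
Let $\phi$ be polarized of degree $d$, with $\eps(\phi)<d$; for instance, let $\phi$ be separable. If $\trdeg K\geq2$, then $\phi$ has a dense orbit. If $\phi$ is defined over a finite field, it has a dense orbit over every algebraically closed field $K\neq k$ of characteristic $p$.
\end{cor}

The theorem also has a consequence over $k$, where every point with a well-defined orbit is preperiodic.

\begin{cor}\label{curve}
Let $(V,\phi)$ be defined over $k$, with $\eps(\phi)<\lambda_N/\lambda_{N-1}$. Then $V$ contains an irreducible curve $C$ over $k$ such that $\bigcup_n\phi^n(C)$ is Zariski dense.
\end{cor}

Indeed, take the locus over $k$ of a point with dense orbit and coordinates algebraic over $k(t)$.

For the identity and for the Frobenius map of $\Pp^N$ we have $\eps=\lambda_N/\lambda_{N-1}$. The first never has a dense orbit, and the second has none when $\trdeg K<N$. So the inequality in Theorem \ref{main} cannot be made weak. For curves it says that $\phi$ has separable degree $>1$, which is the criterion for modularity in \cite[\S1]{CH}.

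We do not prove Conjecture \ref{conj} in full. We leave open the maps that violate the inequality. For those that satisfy it, we leave open one field, $K=\overline{\Ff_p(t)}$, when the dynamics is not defined over $k$.

\begin{para}{\bf Descent.}
The idea we take from \cite{CH} is that a dynamics with no constant quotient is orthogonal to the fixed field. Any relation between the two must then descend to the base. In \cite{CH} this is combined with bounds on heights to prove isotriviality. We apply it to the equations of an orbit.

Let $(V,\phi)$ be defined over $k$, and let $x_0$ be a point algebraic over $k(t)$ whose orbit is not dense. If $x_0$ is $t$-adically close to a suitable periodic point, the equations of its orbit also hold along a backward orbit $x_{-1},x_{-2},\ldots$. Their coefficients are fixed by $\si$, so by orthogonality we may look for such an equation $P$ over $k$.

The gain is that the coefficients of $P$ now have height $0$. The height of the germ of $P$ at $x_{-n}$ is therefore proportional to the height of $x_{-n}$, which decays exponentially. Transport this germ forward to $x_0$. The contribution of $P$ disappears as $n\to\infty$, and the losses incurred at the successive steps form a convergent series. We obtain a germ through $x_0$ whose tangent cone has height bounded by a multiple of its degree, {\em with a constant independent of $P$}. But the generic point of a Fermat curve of large degree lies on no such germ.

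No bound on the degree or the period of the orbit closure is needed. This matters because $p$-adic interpolation of iterates \cite{BGT}, which controls the period in characteristic $0$, is not available.

Several ingredients have well-known sources. Periodic points over finite fields are obtained from Hrushovski's theorem as in Fakhruddin \cite{Fa}, and are used to keep an orbit inside an open set as in Amerik \cite{Am}. Siu's inequality has been used to compare heights along orbits by Matsuzawa, Wang and Xie; see \cite{X2,MX}. Playing a bound on a leading Taylor coefficient against the positivity of a normal bundle is the method of the algebraicity theorems of Bost and Bogomolov--McQuillan \cite{Bo,BM}. Our use of a very positive curve was also suggested by Nori's weak Lefschetz theorem \cite{No}.
\end{para}

\section{Heights along backward orbits}

\begin{para}{\bf Heights.}
Let $\Omega$ be an algebraic closure of $k(t)$, and let $F\subset\Omega$ be a finite extension of $k(t)$. Each place $v$ of $F/k$ lies over some $\theta\in\Pp^1(k)$. We normalize $v$ to extend $\operatorname{ord}_\theta$, and put $|a|_v=\exp(-v(a))$. We give $v$ the weight equal to its ramification index divided by $[F:k(t)]$, and write $\int$ for the weighted sum over all places. The places over any given $\theta$ have total weight $1$, and $\int\log|a|_v=0$ for $a\in F^*$.

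The height
\[
h(a_0:\ldots:a_M)=\int\log\max_i|a_i|_v
\]
does not depend on $F$. We have $h(1:a)=0$ only for $a\in k$. For a nonzero homogeneous polynomial $L$, let $\|L\|_v$ be the largest absolute value of a coefficient, and put $h(L)=\int\log\|L\|_v$.

Let $V\subseteq\Pp^M$ be defined over $k$, with $H=\Oo_V(1)$. A point $z\in V(F)$ gives a morphism to $V$ from the smooth projective curve with function field $F$, and $h(z)=\deg(z^*H)/[F:k(t)]$.

If $U\subseteq V$ is open and $g:U\to\Pp^{M'}$ is a morphism over $k$, there is a constant $c_g$ such that
\begin{equation}\label{lin}
h(g(z))\leq c_g\,h(z)\qquad\text{for all } z\in U(\Omega).
\end{equation}
Indeed, on each member of a finite open cover, $g$ is given by forms of equal degree with coefficients in $k$. The absence of an additive constant in \eqref{lin} is essential below.
\end{para}

\begin{para}{\bf A numerical condition.}
Let $(V,\psi)$ be an algebraic dynamics over an algebraically closed field $K$, with $V\subseteq\Pp^M$ projective and $H=\Oo_V(1)$. Let $e$ be a power of $p$. Consider the condition
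\[
(*)\qquad e(\psi)\leq e\quad\text{and}\quad \deg_N(\psi)>2Ne\,\deg_{N-1}(\psi).
\]
If $\eps(\phi)<\lambda_N(\phi)/\lambda_{N-1}(\phi)$, then taking $m$-th roots shows that $(*)$ holds for $\psi=\phi^m$ and $e=e(\phi^m)$, for all large $m$.

We will use Siu's inequality: if $D,E$ are nef line bundles on a projective variety of dimension $N$, and $D^N>N\,D^{N-1}\cdot E$, then $D-E$ is big. See \cite[Theorem 2.2.15]{La}; the proof there is valid in any characteristic.
\end{para}

\begin{lem}\label{open}
Assume $(*)$, and let $V'\subseteq V$ be a nonempty open set. There exist a finite morphism $\pi:V\to\Pp^N$ with $\pi^*\Oo(1)=H$, and nonempty affine open sets $U\subseteq U_0\subseteq V'$, with the following properties.
\begin{itemize}
\item[(a)] $\pi$ restricts to an \'etale morphism $u=(u_1,\ldots,u_N):U_0\to\Aa^N$.
\item[(b)] $\psi$ restricts to a morphism $U\to U_0$. There is a ring $B$ with $\psi^*\Oo(U_0)\subseteq B\subseteq\Oo(U)$, \'etale over $\Oo(U_0)$, such that $a^e\in B$ for all $a\in\Oo(U)$.
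\item[(c)] If $K=k$, then $h(\psi(z))\geq 2e\,h(z)$ for all $z\in U(\Omega)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\pi$ be a linear projection whose center misses both $V$ and the embedded tangent space at some smooth point. It is finite and generically \'etale, so we can choose $U_0$ as in (a).

On the graph $\Gamma$ of $\psi$, the bundle $p_2^*H-2e\,p_1^*H$ is big, by $(*)$ and Siu's inequality. Fix a nonzero section of a positive multiple of it. Choose a nonempty affine open $U_1\subseteq U_0$ such that $\psi$ is a morphism $U_1\to U_0$ and the section has no zero above $U_1$. If $K=k$ and $z\in U_1(\Omega)$, the section pulls back to a nonzero section on the curve attached to $z$. So the bundle has nonnegative degree on this curve, which gives (c).

Let $B_1$ be the ring generated by $\psi^*\Oo(U_0)$ and the $e$-th powers of elements of $\Oo(U_1)$. It is a finitely generated $K$-algebra, and its fraction field is finite and separable over $\psi^*K(V)$. Hence $B=B_1[1/b]$ is \'etale over $\Oo(U_0)$ for some nonzero $b\in B_1$. Take $U=\{b\neq0\}\subseteq U_1$.
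\end{proof}

Thus $\psi$ factors as $U\to\Spec B\to U_0$. The first map is finite, surjective and radicial, and the second is \'etale.

{\em Until \ref{spec}, we fix $(V,\psi)$ over $k$ satisfying $(*)$, together with the data of Lemma \ref{open}.} A {\em backward orbit} will mean a sequence $x_0,x_{-1},x_{-2},\ldots$ in $U(\Omega)$ with $\psi(x_{-n-1})=x_{-n}$. By (c),
\begin{equation}\label{decay}
h(x_{-n})\leq(2e)^{-n}h(x_0).
\end{equation}

\section{Germs of hypersurfaces}

Fix generators $w_1,\ldots,w_s$ of the $k$-algebra $\Oo(U)$. For $a\in\Oo(U)$, let $\deg a$ be the least degree of a polynomial in the $w_i$ representing $a$. For $z\in U(\Omega)$ put
\[
\rho_v(z)=\log\max(1,|w_1(z)|_v,\ldots,|w_s(z)|_v).
\]
Then $\log|a(z)|_v\leq\deg(a)\rho_v(z)$. By \eqref{lin} there is a constant $c_1$ with
\begin{equation}\label{rho}
\int\rho_v(z)\leq c_1h(z)\qquad\text{for all } z\in U(\Omega).
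\end{equation}

\begin{para}{\bf Taylor expansions.}
Let $B'\subseteq\Oo(U)$ be a $k$-subalgebra, \'etale over a polynomial subring $k[\xi_1,\ldots,\xi_N]$. There is a unique $k$-algebra homomorphism
\[
B'\to B'[[T_1,\ldots,T_N]],\qquad a\mapsto\sum_\alpha (D_\xi^\alpha a)\,T^\alpha,
\]
which is the identity modulo $(T)$ and takes $\xi_i$ to $\xi_i+T_i$. Evaluating its coefficients at a point $z$ gives the expansion of $a$ in the local coordinates $\xi-\xi(z)$. We need two cases: $B'=\Oo(U)$ with $\xi=u$, and $B'=B$ with $\xi=\psi^*u$. The next lemma is a form of Eisenstein's theorem on algebraic power series.
\end{para}

\begin{lem}\label{eis}
For each $a\in B'$ there is a constant $c_a$ such that $\deg D_\xi^\alpha a\leq c_a(|\alpha|+1)$ for all $\alpha$.
\end{lem}

\begin{proof}
As $B'$ is \'etale over $k[\xi]$, it has a presentation $k[\xi][y_1,\ldots,y_r]/(F_1,\ldots,F_r)$ in which the matrix $\partial F/\partial y$ is invertible \cite[Tag 00U9]{St}. Write the image of $y$ as $y+Y$, where $Y$ is a tuple of series without constant term.

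Multiplying the equation $F(\xi+T,y+Y)=0$ by the inverse matrix gives $Y=\Psi(T,Y)$. Here $\Psi$ is a tuple of polynomials over $B'$, and each of their monomials $T^\beta Y^\gamma$ satisfies $2|\beta|+|\gamma|\geq2$. Let $c_0$ bound the degrees of the coefficients of $\Psi$.

We show by induction on $|\alpha|\geq1$ that the coefficient of $T^\alpha$ in $Y$ has degree at most $c_0(2|\alpha|-1)$. A monomial $T^\beta Y^\gamma$ contributes products of one coefficient of $\Psi$ with $|\gamma|$ coefficients of $Y$. The orders of the latter are smaller than $|\alpha|$, and add up to $|\alpha|-|\beta|$. Such a product has degree at most
\[
c_0+c_0(2|\alpha|-2|\beta|-|\gamma|)\leq c_0(2|\alpha|-1).
\]
The lemma follows, since the image of $a$ is a polynomial in $T$ and $Y$ over $B'$.
\end{proof}

\begin{para}{\bf Transport.}
For $z\in U_0(\Omega)$, let $A_z$ be the ring of germs at $z$ of \'etale functions defined over $k$. That is, $A_z$ is the direct limit of the rings $\Oo(W)$, for $W\to U_0$ \'etale over $k$ with a marked point of $W(\Omega)$ above $z$. It is the strict henselization of $V$ at the scheme point underlying $z$. In particular it is a regular local ring, with maximal ideal $\fm_z=\{a:a(z)=0\}$.

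Expansion in the coordinates $T=u-u(z)$ gives an injective homomorphism $A_z\to\Omega[[T]]$, which we write $a\mapsto\hat a$. The {\em leading form} of $a\neq0$ is the nonzero homogeneous part of $\hat a$ of least degree.

Let $\mu,\nu\geq0$. We say that a series $\sum Q_\alpha T^\alpha$ has {\em size $(\mu,\nu)$ at $v$} if $\log|Q_\alpha|_v\leq\mu+\nu|\alpha|$ for all $\alpha$.
\end{para}

\begin{lem}\label{push}
There is a constant $c_2$ with the following property. Let $z\in U(\Omega)$, $x=\psi(z)$, and $0\neq a\in\fm_z$. Then there is $0\neq a'\in\fm_x$ with $\psi^*a'=a^e$.

Suppose moreover that $z$ and $\hat a$ are defined over a finite extension $F$ of $k(t)$, and that $\hat a$ has size $(\mu,\nu)$ at a place $v$ of $F$. Then $\hat a'$ is defined over $F$, and has size $(e\mu,\ e\nu+c_2\rho_v(z))$ at $v$.
\end{lem}

\begin{proof}
Since $\Spec B\to U_0$ is \'etale, $A_x$ is the strict henselization of $B$ at the image of $z$. Since $U\to\Spec B$ is finite and radicial, $A_z=A_x\otimes_B\Oo(U)$. As $A_x$ is flat over $B$, the map $\psi^*:A_x\to A_z$ is injective. Its image contains all $e$-th powers, by Lemma \ref{open}(b). This gives $a'$.

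Write $T'=u-u(z)$ and $T=u-u(x)$ for the coordinates at the two points. The map $\psi^*:\Omega[[T]]\to\Omega[[T']]$ is injective, again by flatness. Put $\xi=\psi^*u$. Expanding $u_i^e\in B$ in the coordinates $\xi-\xi(z)=\psi^*T$, we find
\begin{equation}\label{G}
(T_i')^e=\psi^*G_i,\qquad G_i=\sum_{\alpha\neq0}(D^\alpha_\xi u_i^e)(z)\,T^\alpha.
\end{equation}
By Lemma \ref{eis}, each $G_i$ has size $(0,c_2\rho_v(z))$ at $v$, for a constant $c_2$ independent of $z$ and $v$.

If $\hat a=\sum Q_\beta (T')^\beta$, then \eqref{G} gives
\[
\hat a'=\sum_\beta Q_\beta^e\,G^\beta.
\]
Each $G^\beta$ has size $(0,c_2\rho_v(z))$, and involves only monomials $T^\alpha$ with $|\alpha|\geq|\beta|$. For such $\alpha$ we have $\log|Q_\beta^e|_v\leq e\mu+e\nu|\alpha|$. The estimate follows from the ultrametric inequality.
\end{proof}

Put $c=c_1c_2+1$. This constant depends only on the data fixed so far.

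\begin{prop}\label{upper}
Let $(x_{-n})$ be a backward orbit. Suppose some nonzero $P\in\Oo(U)$ vanishes at infinitely many $x_{-n}$. Then there is a nonzero $q\in\fm_{x_0}$ whose leading form $L$ satisfies
\[
h(L)\leq c\,h(x_0)\deg L.
\]
\end{prop}

\begin{proof}
Take $n$ with $P(x_{-n})=0$, and let $F$ be the field generated over $k(t)$ by $x_{-n}$. By Lemma \ref{eis}, the expansion of $P$ at $x_{-n}$ has size $(c_P\rho_v(x_{-n}),c_P\rho_v(x_{-n}))$ at every place $v$ of $F$.

Apply Lemma \ref{push} $n$ times. We obtain a nonzero $q\in\fm_{x_0}$ such that $\hat q$ has size $(\mu_v,\nu_v)$ at $v$, where
\[
\mu_v=e^nc_P\,\rho_v(x_{-n}),\qquad
\nu_v=\mu_v+c_2\sum_{i=1}^n e^{i-1}\rho_v(x_{-i}).
\]
By \eqref{decay} and \eqref{rho},
\[
\int\mu_v\leq 2^{-n}c_Pc_1h(x_0),\qquad
\int\nu_v\leq(2^{-n}c_Pc_1+c_1c_2)\,h(x_0).
\]
The leading form $L$ has degree $j\geq1$, and $\log\|L\|_v\leq\mu_v+j\nu_v$. Hence
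\[
h(L)\leq j\,(2^{1-n}c_Pc_1+c_1c_2)\,h(x_0).
\]
It remains to choose $n$ with $2^{1-n}c_Pc_1\leq1$.
\end{proof}

\begin{para}{\bf Fermat points.}
Let $\ell\geq2$ be prime to $p$, and fix distinct $\gamma_2,\ldots,\gamma_N\in k^*$. Call $x\in U(\Omega)$ a {\em Fermat point of degree $\ell$} if for some $\eta\in k^N$ we have
\[
u(x)=\eta+(t,a_2,\ldots,a_N),\qquad a_i^\ell=1+\gamma_it^\ell.
\]
The next lemma expresses the positivity of the normal bundle of the locus of $x$.
\end{para}

\begin{lem}\label{lower}
Let $x$ be a Fermat point of degree $\ell$. Then $h(x)=1$. If $L$ is the leading form of a nonzero $q\in\fm_x$, then $h(L)\geq(\ell-1)\deg L$.
\end{lem}

\begin{proof}
Translating the coordinates $u$ by $\eta$ changes neither the heights nor the local coordinates $T$. So we may take $\eta=0$. As $\pi^*\Oo(1)=H$, we have $h(x)=h(1:t:a_2:\ldots:a_N)$. These coordinates are integral at the finite places, and $t$ and the $a_i$ have valuation $-1$ at the places over $\infty$. Thus $h(x)=1$.

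The locus of $x$ over $k$ is a curve, so $A_x$ has dimension $N-1$. If $N=1$ then $\fm_x=0$, and there is nothing more to prove. For $2\leq i\leq N$, let
\[
S_i=u_i^\ell-1-\gamma_iu_1^\ell\in\fm_x.
\]
The linear part of $\hat S_i$ is a nonzero multiple of
\[
\Lambda_i=T_i-b_iT_1,\qquad b_i=\gamma_i(t/a_i)^{\ell-1}.
\]
The $\Lambda_i$ are linearly independent. Hence the $S_i$ are independent in $\fm_x/\fm_x^2$, and so they generate $\fm_x$.

Say $q\in\fm_x^j\setminus\fm_x^{j+1}$. Then $q=\sum_{|\beta|=j}q_\beta S^\beta$, where $\beta=(\beta_2,\ldots,\beta_N)$ and not all the $q_\beta$ lie in $\fm_x$. It follows that $\deg L=j$ and
\[
L=\sum_{|\beta|=j}r_\beta\Lambda^\beta,
\]
with $r_\beta\in\Omega$ not all zero. Fix $\beta$ with $r_\beta\neq0$. Since $r_\beta$ is the coefficient of $T_2^{\beta_2}\cdots T_N^{\beta_N}$ in $L$, we have $\|L\|_v\geq|r_\beta|_v$ at every place.

The polynomials $1+\gamma_it^\ell$ are pairwise coprime, and each has $\ell$ simple nonzero roots. Let $v$ lie over a root of the $i$-th one. Then $b_m$ is a unit at $v$ for $m\neq i$, while $\log|b_i|_v=(\ell-1)/\ell$. The forms
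\[
T_i,\qquad \Lambda_i/b_i,\qquad \Lambda_m\quad(m\neq i)
\]
are a basis of the module of linear forms with $v$-integral coefficients. So $\|L\|_v$ may be computed in this basis, and we obtain the better bound $\|L\|_v\geq|r_\beta|_v\,|b_i|_v^{\beta_i}$. Summing over all places and using the product formula,
\[
h(L)\geq\int\log|r_\beta|_v+\sum_{i=2}^N\ell\cdot\beta_i\,\frac{\ell-1}{\ell}=(\ell-1)j.\qedhere
\]
\end{proof}

Call a sequence in $V(\Omega)$ {\em generic over $k$} if each proper $k$-subvariety of $V$ contains only finitely many of its terms. Proposition \ref{upper} and Lemma \ref{lower} together give:

\begin{thm}\label{generic}
If $\ell>c+1$, every backward orbit of a Fermat point of degree $\ell$ is generic over $k$.
\end{thm}

\section{Descent of relations}

Theorem \ref{generic} excludes only equations with coefficients in $k$, and its proof fails for coefficients of positive height. We now show that no other equations need be considered. This is the orthogonality to the fixed field of \cite[\S1]{CH}, in the form we need. The shortest-relation argument in Claim 2 is classical; cf.\ \cite[Chapter 1]{PS}.

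\begin{prop}\label{descent}
Let $(x_{-n})$ be a backward orbit that is generic over $k$, and let $r\geq1$. Then the points $z_n=x_{-rn}$, for $n\geq0$, are Zariski dense in $V_\Omega$.
\end{prop}

\begin{proof}
Let $\si$ be the endomorphism of $k(V)$ induced by $\psi^r$. Each $a\in k(V)$ is defined at $z_n$ for all large $n$. For large $n$ we have $\si(a)(z_{n+1})=a(z_n)$.

\claim{1} The fixed field of $\si$ is $k$.

Suppose $\si(a)=a$. Then $a(z_n)$ is eventually equal to some $\omega\in\Omega$. By \eqref{lin} and \eqref{decay}, $h(1:a(z_n))$ tends to $0$. So $h(1:\omega)=0$, and $\omega\in k$. Now $a-\omega$ is defined over $k$ and vanishes at infinitely many $z_n$. Hence $a=\omega$.

\smallskip
Let $I$ be the ideal of elements of $k(V)\otimes_k\Omega$ that vanish at $z_n$ for all large $n$. It is stable under $\si\otimes1$.

\claim{2} $I=0$.

Otherwise, choose a nonzero element $\sum_{i=1}^m a_i\otimes\omega_i$ of $I$ with $m$ least. The $\omega_i$ are then linearly independent over $k$, and we may multiply by $a_1^{-1}$ to make $a_1=1$. The element
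\[
\sum_{i=2}^m(\si(a_i)-a_i)\otimes\omega_i
\]
lies in $I$ and is shorter, so it is zero. Thus $\si(a_i)=a_i$ for every $i$, and $a_i\in k$ by Claim 1. Our element is therefore a nonzero constant, and cannot belong to $I$.

\smallskip
As $\Oo(U_\Omega)\subseteq k(V)\otimes_k\Omega$, the proposition follows.
\end{proof}

\section{Forward orbits}

It remains to reverse the direction of time, and to remove the assumption that the dynamics is defined over $k$.

We use the following theorem of Hrushovski \cite{Hr}; see \cite[Theorem 0.1]{Va} for a geometric proof. Let $X$ be an irreducible variety over $k$, defined over $\Ff_q$, with Frobenius endomorphism $\Phi$. Let $C$ be an irreducible variety over $k$, with dominant morphisms $g_1,g_2:C\to X$. Then for every large $n$ there is $y\in C(k)$ with $g_2(y)=\Phi^n(g_1(y))$.

\begin{para}{\bf A two-sided orbit.}\label{two}
Apply this theorem to $X=U$ and $C=U\cap\psi^{-1}(U)$, with $g_1$ the inclusion and $g_2=\psi$. We choose $\Ff_q$ so that all of these are defined over it. We obtain $y\in C(k)$ with $\psi(y)=\Phi^n(y)$. Since $\psi$ commutes with $\Phi$, we have $\psi^i(y)=\Phi^{ni}(y)$ for all $i\geq0$. So $y$ is periodic, say of period $r$, and its cycle $(y_i)_{i\in\Zz}$ lies in $U$. Here $y_0=y$ and $\psi(y_i)=y_{i+1}$.

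Let $\Oo$ be the ring of a valuation of $\Omega$ lying over $t=0$. It is henselian, of rank one, with residue field $k$. Fix $\ell>c+1$ prime to $p$, and choose $a_i\in\Oo$ with $a_i^\ell=1+\gamma_it^\ell$ and residue $1$. Since $u$ is \'etale, there is $x_0\in U(\Oo)$ reducing to $y$, with
\[
u(x_0)=u(y)+(t,a_2-1,\ldots,a_N-1).
\]
This is a Fermat point of degree $\ell$.

Suppose $x\in U(\Oo)$ reduces to $y_i$. Then $\psi(x)\in U_0(\Oo)$ reduces to $y_{i+1}\in U$, and so it lies in $U(\Oo)$. In the other direction, Hensel's lemma lifts $x$ to a homomorphism $\chi:B\to\Oo$ reducing to the image of $y_{i-1}$ in $\Spec B$. The formula $a\mapsto\chi(a^e)^{1/e}$ extends $\chi$ to $\Oo(U)$. This gives a preimage of $x$ in $U(\Oo)$ reducing to $y_{i-1}$.

We thus obtain points $x_n\in U(\Oo)$ for all $n\in\Zz$, with $\psi(x_n)=x_{n+1}$ and $x_n$ reducing to $y_n$.
\end{para}

\begin{lem}\label{reverse}
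If $P\in\Oo(U)\otimes_k\Omega$ vanishes at $x_{rn}$ for all $n\geq0$, then it vanishes at $x_{rn}$ for all $n\in\Zz$.
\end{lem}

\begin{proof}
Let $F$ be a finite extension of $k(t)$ containing the coefficients of $P$, and let $R=\Oo\cap F$, a discrete valuation ring. After scaling, $P\in\Oo(U)\otimes_kR$. Let $A_i\cong\hat R[[T_1,\ldots,T_N]]$ be the completed local ring of $U\times_k\Spec R$ at the point $y_i$ of the closed fiber.

The map $\psi$ induces $\hat R$-algebra homomorphisms $A_{i+1}\to A_i$. As in \eqref{G}, the image contains the $e$-th powers of the local coordinates. So $A_i$ is finite over this image, and the image contains the $e$-th power of every element of $A_i$. Hence $\Spec A_i\to\Spec A_{i+1}$ is closed and injective. Composing around the cycle, we obtain a closed injective self-map $\tau$ of the Noetherian space $\Spec A_0$.

Each $x_{rn}$ defines a homomorphism from $A_0$ to the completion of $\Oo$. Let $\fp_n$ be its kernel. Then $\tau(\fp_n)=\fp_{n+1}$. Let $Y$ be the closure of $\{\fp_n:n\geq0\}$, so that $\tau(Y)\subseteq Y$.

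The descending chain of closed sets $\tau^j(Y)$ becomes stationary. As $\tau$ is injective, this forces $\tau(Y)=Y$, and then $\tau^{-1}(Y)=Y$. So $\fp_n\in Y$ for all $n\in\Zz$. Since $P$ vanishes on $Y$, the lemma follows.
\end{proof}

\begin{thm}\label{const}
Let $(V,\psi)$ be defined over $k$ and satisfy $(*)$. Let $V'$ be a nonempty open subset of $V$, defined over $k$. Then there is $x_0\in V'(\Omega)$ whose $\psi$-orbit is defined, stays in $V'$, and is Zariski dense in $V_\Omega$.
\end{thm}

\begin{proof}
Take $U\subseteq V'$ as in Lemma \ref{open}, and $(x_n)$ as in \ref{two}. By Theorem \ref{generic}, the backward orbit $(x_{-n})_{n\geq0}$ is generic over $k$. By Proposition \ref{descent}, the points $x_{-rn}$ are dense in $V_\Omega$. By Lemma \ref{reverse}, so are the points $x_{rn}$ with $n\geq0$.
\end{proof}

\begin{para}{\bf Specialization.}\label{spec}
We can now prove the main result.
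\end{para}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $m$ and $e$ such that $\psi=\phi^m$ satisfies $(*)$ on a projective closure of $V$. Let $V'\subseteq V$ be the open set of points at which $\phi$ can be applied $m$ times in succession within $V$. It suffices to find a dense $\psi$-orbit contained in $V'$. From now on we write $V$ for the projective closure.

If $(V,\phi)$ is defined over $k$, embed $\Omega$ in $K$ and apply Theorem \ref{const}. A set of $\Omega$-points that is dense in $V_\Omega$ remains dense in $V_K$.

Now assume $\trdeg K\geq2$. Take $U\subseteq U_0\subseteq V'$ and $B$ over $K$ as in Lemma \ref{open}(a),(b). These data descend to a finitely generated $k$-subalgebra $R\subset K$, which we choose of dimension at least $2$. Write $\cU\subseteq\cU_0\subseteq\cV$ for the models over $R$. After localizing $R$, we may assume the following.
\begin{itemize}
\item $R$ is smooth over $k$.
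\item $\cV$ and the closure of the graph of $\psi$ are flat and projective over $R$, with geometrically integral fibers.
\item $\cU$ is affine and smooth over $R$ with nonempty fibers, and $\Oo(\cU)$ is a free $R$-module.
\item $\psi$ extends to a morphism $\cU\to\cU_0$, which factors as in Lemma \ref{open}(b).
\end{itemize}

Let $b$ be a closed point of $\Spec R$. The factorization shows that $\psi_b$ is quasi-finite on $\cU_b$, hence dominant, and that $e(\psi_b)\leq e$. The closure of the graph of $\psi_b$ is the fiber of the closure of the graph of $\psi$, so $\deg_i(\psi_b)=\deg_i(\psi)$ by flatness. Thus $(\cV_b,\psi_b)$ satisfies $(*)$ over $k$. By Theorem \ref{const}, there is $\bar x\in\cU_b(\Omega)$ whose orbit stays in $\cU_b$ and is dense.

The order of vanishing at $b$ is a valuation on the fraction field of $R$. Its residue field has transcendence degree $\dim R-1\geq1$. Extend it to $K$, with valuation ring $\Oo_K$ and residue field $\kappa$. Then $\kappa$ is algebraically closed and transcendental over $k$, so we may assume $\Omega\subseteq\kappa$. Since $\Oo_K$ is henselian and $\cU$ is smooth, $\bar x$ lifts to a point $x\in\cU(\Oo_K)$. By induction on $n$, the point $\psi^n(x)$ lies in $\cU(\Oo_K)$ and reduces to $\psi_b^n(\bar x)$.

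Suppose a nonzero $P\in\Oo(\cU)\otimes_RK$ vanishes on the orbit of $x$. Write $P$ in an $R$-basis of $\Oo(\cU)$, and divide by a coefficient of least valuation. The reduction of $P$ is then a nonzero element of $\Oo(\cU_b)\otimes_k\kappa$ vanishing on the orbit of $\bar x$. This is a contradiction, so the orbit of $x$ is dense.
\end{proof}

\noindent{\bf Examples.}

(1) Corollary \ref{pol} applies to every separable endomorphism of $\Pp^N$ of degree $d\geq2$, in particular to every one of degree prime to $p$.

(2) Let $g$ be separable and polarized of degree $d\geq2$, defined over $\Ff_q$, and let $\phi=\Phi\circ g$. Then $d\phi=0$, but $\eps(\phi)=q<qd$. So $\phi$ has a dense orbit over $\overline{\Ff_p(t)}$.

(3) The map $(x,y)\mapsto(y^q+x,\,x^q)$ extends to an endomorphism of $\Pp^2$ of degree $q$. Its $m$-th iterate is purely inseparable of degree $q^{2m}$, with differential of rank one, and so it defines a simple field extension. Thus $\eps=q^2$, and Theorem \ref{main} does not apply.

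\medskip
If $(V,\phi)$ is defined over $\overline{\Ff_p(t)}$ but not over $k$, the specialization in \ref{spec} leaves no transcendental in the residue field. Nor can one argue directly, since \eqref{lin} acquires an additive constant and the series in Proposition \ref{upper} diverges.

\begin{question}
Does every separable polarized endomorphism over $\overline{\Ff_p(t)}$ have a dense orbit over that field?
\end{question}

By Corollary \ref{pol}, this is the only case of Conjecture \ref{conj} that remains for separable polarized endomorphisms.

\end{document}
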